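\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\boldsymbol{\ell}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Sel}{Sel}
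\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\len}{length}

\begin{document}
\title[Kolyvagin's conjecture and $\Sha$ via reciprocity]{Kolyvagin's conjecture and Tate--Shafarevich groups via global reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.-H. Kim showed that derived Heegner points decide whether the $p$-primary Tate--Shafarevich group of an elliptic curve of Selmer corank at least two is finite. For this purpose he deduced Kolyvagin's conjecture at supersingular primes from the Heegner point main conjecture. We give simpler proofs of both theorems, treating ordinary and supersingular primes together. Kolyvagin's conjecture is obtained from one quadratic relation over the localization of the Iwasawa algebra at its augmentation ideal. The deduction needs no auxiliary specializations, and no control, rigidity or structure theorem.
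\end{abstract}
\maketitle

\section{Introduction}
Fix an elliptic curve $E/\Q$ of conductor $N$, a prime $p\ge 5$ of good reduction for which $G_\Q\to\mathrm{Aut}(E[p])$ is onto, and an imaginary quadratic field $K$ as in \S\ref{subsec:hyp}. We give simpler proofs of the two main theorems of Kim's paper \cite{Kim26}.
\begin{enumerate}
\item[Thm.~\ref{thm:finiteness}.] In Selmer corank at least two, $\Sha(E/\Q)[p^\infty]$ is finite exactly when certain derived Heegner points are congruent to rational points.
\item[Thm.~\ref{thm:kolyvagin}.] Kolyvagin's conjecture holds for $(E,p,K)$. The first theorem depends on this one.
\end{enumerate}

\subsection{The finiteness criterion}
For $m\ge1$, let $\cP_m$ be the set of primes $\ell\nmid 2Np$ which are inert in $K$ and satisfy $\ell+1\equiv a_\ell(E)\equiv0\pmod{p^m}$. Let $\cN_m$ be the set of square-free products of such primes, and let $\nu(n)$ count the prime factors of $n$. To $n\in\cN_m$ are attached a derived Heegner point $P_n$ over the ring class field $K[n]$ and a class
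\[
\kappa_{n,m}\in\rH^1(K,E[p^m]),
\]
which is zero if and only if $p^m$ divides $P_n$ (\S\ref{subsec:heegner}). By Theorem \ref{thm:kolyvagin} below, we may define
\begin{align*}
\rho&=\min\{\nu(n):\kappa_{n,m}\ne0\text{ for some }m\},\\
\partial&=\min\{j\ge0:\kappa_{n,j+1}\neq0\text{ for some }n\in\cN_{j+1}\text{ with }\nu(n)=\rho\}.
\end{align*}
These are the order of vanishing and the constant $\partial$ of \cite{Kim26}; see Remark \ref{rem:partial}.

Put $r=\mathrm{cork}_{\Z_p}\Sel(\Q,E[p^\infty])$. A \emph{basic family of level $k\geq 1$} consists of $r$ elements $n_i\in\cN_{k+\partial}$ with $\nu(n_i)=r-1$ whose classes $\kappa_{n_i,k+\partial}$ generate a group isomorphic to $(\Z/p^k)^r$.

\begin{thm}\label{thm:finiteness}
Assume the hypotheses of \S\ref{subsec:hyp} and $r\ge2$. Then $\rho=r-1$, basic families of every level exist, and the following are equivalent.
\begin{enumerate}
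\item The group $\Sha(E/\Q)[p^\infty]$ is finite.
\item For all $k\ge1$ and all $n\in\cN_{k+\partial}$ with $\nu(n)=r-1$,
\begin{equation}\label{eqn:location}
P_n\in p^{\partial}\bigl(E(\Q)+p^kE(K[n])\bigr).
\end{equation}
\item For one $k\ge1$, \eqref{eqn:location} holds for the members of one basic family of level $k$.
\end{enumerate}
\end{thm}
\begin{proof}
This is proved in \S\ref{sec:sha}.
\end{proof}
This contains \cite[Thm.~1.1]{Kim26}. There the basic families are those of \cite[Thm.~3]{Kol91}, and $k$ is subject to the condition $p^{k+\partial-1}\Sel(K,E[p^\infty])_{/\mathrm{div}}=0$, which we do not need.

\subsection{Kolyvagin's conjecture at good primes}
\begin{thm}\label{thm:kolyvagin}
Under the hypotheses of \S\ref{subsec:hyp}, $\kappa_{n,m}\ne0$ for some $m\ge1$ and $n\in\cN_m$.
\end{thm}
\begin{proof}
This is proved in \S\ref{sec:kolyvagin}.
\end{proof}
The statement was conjectured in \cite{Kol91}. Under these hypotheses it is due to Burungale--Castella--Grossi--Skinner \cite{BCGS} and Kim \cite{Kim24} for ordinary $p$, and to Kim \cite{Kim26} for supersingular $p$.

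\subsection{The idea of proof and earlier work}
Kolyvagin's conjecture has been approached in two ways. W.~Zhang \cite{Zha} and Sweeting \cite{Swe} use level raising. The papers \cite{BCGS,Kim24,CS,LZh,Kim26} start from the anticyclotomic main conjecture and twist by characters tending to the trivial one. In \cite{Kim26}, the twisted Selmer groups are compared with the $\Lambda$-adic one by a control theorem. They are then computed by Howard's theory \cite{How} and Zanarella's rigidity theorem \cite{Zan}. Finally, Theorem \ref{thm:finiteness} is derived from Kolyvagin's theorems on the structure and the generators of Selmer groups \cite{Kol91}.

We start from the same published input, namely the $\Lambda$-adic Heegner classes and the main conjecture (Theorem \ref{thm:input}), and we have nothing to add to its proof. The simplification is in what comes afterwards: all the tools just listed are replaced by Galois duality, Chebotarev's theorem and linear algebra.

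We work over the discrete valuation ring $R=\Lambda_{(X)}$, where $(X)$ is the augmentation ideal. The Heegner class is a linear form on the dual Selmer module. If its image is $X^aR$ and the torsion of the module has length $t$, the main conjecture gives $t\ge2a$. When a Kolyvagin prime is added, the reciprocity law becomes one quadratic relation among four elements. This relation shows that the inequality $t\geq 2a$ persists, and that $a$ can be lowered as long as $t>0$. So we reach $a=0$, which gives Kolyvagin's conjecture. Theorem \ref{thm:finiteness} then follows from a single lemma on exchanging primes.

Several ingredients are borrowed. Limits of Kolyvagin-type primes along an ultrafilter were introduced by Sweeting \cite{Swe} and developed in \cite{LZe,Ang}; Marannino--Zerman \cite{MZ} use them to prove Howard's upper bound for character twists. The length count and the two-step sign argument in \S\ref{sec:kolyvagin} are counterparts over $R$ of arguments in \cite[\S\S1.5--1.6]{How}. Exchanging primes to produce a triangular system of classes is Kolyvagin's method \cite{Kol91}; see also \cite[\S5]{McC} and \cite[Lem.~8.4]{Zha}. The determinant in \S\ref{subsec:location} is suggested by the stub modules of Mazur--Rubin \cite{MR}.

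\subsection{Working hypotheses}\label{subsec:hyp}
These are taken from \cite{Kim26}. The discriminant of $K$ is odd and less than $-4$, the prime $p$ splits in $K$, and the twist $E^K$ has analytic rank at most one. Write $N=N^+N^-$, where $N^-$ collects the primes inert in $K$. We are in one of two cases.
\begin{itemize}
\item[(ord)] $E$ is ordinary at $p$, and all primes dividing $N$ split in $K$.
\item[(ss)] $E$ is supersingular at $p$, $N$ is square-free, $\nu(N^-)$ is even, $2$ splits in $K$, and some prime dividing $N$ does not split in $K$.
\end{itemize}
In case (ss) the surjectivity of $G_\Q\to\mathrm{Aut}(E[p])$ is automatic \cite[Prop.~2.1]{Edi}.

\subsection{Organization}
The known results that we use are stated in \S\ref{sec:review}. Theorem \ref{thm:kolyvagin} is proved in \S\ref{sec:kolyvagin} and Theorem \ref{thm:finiteness} in \S\ref{sec:sha}.

\section{Review of Selmer groups and Heegner points}\label{sec:review}
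Let $T$ be the $p$-adic Tate module of $E$ and $V=T\otimes\Q_p$. Fix a complex conjugation $\tau$. A superscript $\pm$ denotes a $\tau$-eigenspace, and $\vee$ denotes the Pontryagin dual. Since $p\ge5$, the image of $G_K$ in $\mathrm{Aut}(T)$ contains $\mathrm{SL}_2(\Z_p)$. Hence $E$ has no $p$-torsion over abelian extensions of $K$, and we identify $\rH^1(K,E[p^m])$ with $\rH^1(K,E[p^\infty])[p^m]$. By \emph{reciprocity} we mean that the local invariants of a cup product of global classes add up to zero.

\subsection{Kolyvagin primes}
For $\ell\in\cP_m$, the Galois group of $K_\ell=K\otimes\Q_\ell$ acts trivially on $E[p^m]$, and
\begin{equation}\label{eqn:local}
\rH^1(K_\ell,E[p^m])=H_\ur^+\oplus H_\ur^-\oplus H_\tr^+\oplus H_\tr^-.
\end{equation}
Here $H_\ur$ is the group of unramified classes, which is also the Kummer image, and $H_\tr$ is the group of \emph{transverse} classes, those split by $K[\ell]$. Each summand is cyclic of order $p^m$. The Tate pairing is symmetric and puts $H_\ur^\pm$ in perfect duality with $H_\tr^\pm$. All other pairings between summands vanish. See \cite[\S8]{Gro} and \cite[\S1.1]{How}. For $j\le m$ the group \eqref{eqn:local} of level $j$ is the $p^j$-torsion of that of level $m$, compatibly with the decomposition. The map $\loc_\ell$ always takes its values in such a group.

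\begin{lem}[{cf.\ \cite[\S3]{McC}}]\label{lem:chebotarev}
Let $M\ge m$, let $C^\pm\subseteq\rH^1(K,E[p^m])^\pm$ be finite subgroups, and let $\phi^\pm:C^\pm\to\Z/p^m$ be homomorphisms. For infinitely many $\ell\in\cP_M$, the map $\loc_\ell:C^\pm\to H_\ur^\pm$ is $\phi^\pm$ for both signs, under suitable identifications $H_\ur^\pm\simeq\Z/p^m$.
\end{lem}
\begin{proof}
Choose generators of $E[p^m]^\pm$, so that the $\phi^\pm$ define a $\tau$-equivariant map $\phi$ from $C=C^+\oplus C^-$ to $E[p^m]$. Put $L=K(E[p^M])$. Restriction to $L$ is injective on $C$, because $-1\in\Gal(L/K)$. The image of the evaluation map $G_L\to\Hom(C,E[p^m])$ is stable under $\mathrm{SL}_2(\Z_p)$, hence under $\mathrm{M}_2(\Z_p)$. It is therefore $\Hom(C/C_0,E[p^m])$ for a subgroup $C_0$, and $C_0=0$ by injectivity. Choose $g\in G_L$ with image $\phi/2$. Then $c((\tau g)^2)=\phi(c)$ for $c\in C$. Take $\ell$ with Frobenius $\tau g$ in the finite Galois extension of $\Q$ cut out by $C$ over $L$.
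\end{proof}

\subsection{Heegner points}\label{subsec:heegner}
Let $x_n$ be the usual CM point of conductor $n$ on the modular or Shimura curve $X_{N^+,N^-}$, and let $\pi$ be a parametrization of $E$ by its Jacobian. Choose a prime $w\nmid Np$ with $a_w(E)\not\equiv w+1\pmod p$, and put
\[
y_n=\frac{\pi\bigl((T_w-w-1)x_n\bigr)}{a_w(E)-w-1},\qquad
P_n=\sum_{\sigma}\sigma\prod_{\ell\mid n}\Bigl(\sum_{i=1}^{\ell}i\sigma_\ell^i\Bigr)y_n .
\]
Here $\sigma_\ell$ generates $\Gal(K[n]/K[n/\ell])$, and $\sigma$ runs over lifts of the elements of $\Gal(K[1]/K)$. These points lie in $E(K[n])\otimes\Z_p$, and \eqref{eqn:location} is read in $E(K[n])/p^{k+\partial}$. For $n\in\cN_m$, the class $\kappa_{n,m}$ is the unique one whose restriction to $K[n]$ is the Kummer class of $P_n$. Thus $\kappa_{n,j}=p^{m-j}\kappa_{n,m}$ for $j\le m$.

\begin{prop}[Kolyvagin]\label{prop:classes}
\leavevmode
\begin{enumerate}
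\item There is a sign $\varepsilon$ such that $\tau\kappa_{n,m}=\varepsilon(-1)^{\nu(n)}\kappa_{n,m}$ for all $m$ and $n\in\cN_m$.
\item The class $\kappa_{n,m}$ is transverse at the primes dividing $n$ and lies in the local Kummer image at all other places.
\item If $n\ell\in\cN_m$, then $\loc_\ell\kappa_{n\ell,m}$ and $\loc_\ell\kappa_{n,m}$ have the same order.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[\S\S5--6]{Gro}, \cite[\S4]{McC} and \cite[\S1.7]{How}, and \cite{Nek,Zha} for Shimura curves. Only (2) at a place $v\mid N$ in case (ss) needs a comment. If $v$ is not split over $\Q$, then $K[n]/K$ has local degree at most $2$ at $v$, and (2) follows because $p$ is odd. If $v$ is split, $x_n$ reduces to an ordinary point on one of the two components of the special fibre \cite{DR,Buz}, and $T_w$ preserves the ordinary locus of that component. So $(T_w-w-1)x_n$ has degree zero on every component of a regular model. Its image lies in the identity component of the N\'eron model of $E$, which is what the proof of \cite[Prop.~6.2(1)]{Gro} requires.
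\end{proof}

\subsection{The Heegner point main conjecture}\label{subsec:iwasawa}
Let $K_\infty/K$ be the anticyclotomic $\Z_p$-extension and $\Lambda=\Z_p[[X]]$ its Iwasawa algebra, with maximal ideal $\fm$ and augmentation ideal $(X)$. The localization $R=\Lambda_{(X)}$ is a discrete valuation ring with residue field $\Q_p$. For a $\Lambda$-module $B$ write $B_R=B\otimes_\Lambda R$, let $G_K$ act diagonally on $T_B=T\otimes_{\Z_p}B$, and put
\[
H(B)=\bigoplus_{v\mid Np}\rH^1(K_v,T_B),\qquad H=H(\Lambda).
\]
Conjugation by $\tau$ inverts $\Gal(K_\infty/K)$. So for classes $x$ and $y$ with coefficients in $T_B$ and $T_{B'}$, the Weil pairing gives a cup product $x\cup y^\tau$ with coefficients in $(B\otimes_\Lambda B')(1)$, where $B\otimes_\Lambda B'$ has trivial action. Summing its invariants over $v\mid Np$ defines
\[
\langle\ ,\ \rangle:H(B)\times H(B')\to B\otimes_\Lambda B'.
\]
Since $\rH^0(K_v,V)=\rH^2(K_v,V)=0$, the module $H_R$ is free and $H_R/XH_R=\bigoplus_v\rH^1(K_v,V)$. The pairing on $H_R$ is therefore perfect, by Tate duality for $V$.

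A prime $\ell\in\cP_m$ splits completely in $K_\infty/K$. Hence for finite $B$ killed by $p^m$, and for $B=\Lambda/p^m$, the group $\rH^1(K_\ell,T_B)$ is \eqref{eqn:local} tensored with $B$. A local class thus has two unramified and two transverse \emph{coordinates} in $B$. The pairing $\langle x,y\rangle_\ell=\mathrm{inv}_\ell(x\cup y^\tau)$ is, up to a unit of $\Lambda$, the bilinear extension of the corresponding pairing on \eqref{eqn:local}.

Define $F=\bigoplus_vF_v\subseteq H$ as follows. For $v\mid N$, take $F_v=\rH^1(K_v,T_\Lambda)$. For $v\mid p$, take the ordinary condition of \cite{How} in case (ord), and the plus condition of \cite[Def.~4.6]{CW} in case (ss). Let $S$ be the module of classes in $\rH^1(K,T_\Lambda)$ which are unramified outside $Np$ and localize into $F$. Let $\fX$ be the Pontryagin dual of the module of classes in $\rH^1(K,T_{\Lambda^\vee})$ which are unramified outside $Np$ and orthogonal to $F$. These are the usual compact and dual Selmer modules, the second transported by $\tau$.

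\begin{thm}[Howard, Burungale--Castella--Skinner, Castella--Wan]\label{thm:input}
There are a class $z\in S$ and classes $z_{n,m}\in\rH^1(K,T_{\Lambda/p^m})$ for $n\in\cN_m$, with $z_{1,m}=z\bmod p^m$, such that the following hold.
\begin{enumerate}
\item[(a)] $F$ is isotropic, $F_R$ is its own orthogonal complement in $H_R$, and the image of $F$ in $H(\Z_p)$ is $\tau$-stable.
\item[(b)] The class $z_{n,m}$ is unramified outside $Npn$, is transverse at the primes dividing $n$, and localizes into the image of $F$. If $n\ell\in\cN_m$, a matrix in $\mathrm{GL}_2(\Lambda)$ carries the unramified coordinates of $\loc_\ell z_{n,m}$ to the transverse coordinates of $\loc_\ell z_{n\ell,m}$.
\item[(c)] The reduction of $z_{n,m}$ modulo $X$ is a multiple of $\kappa_{n,m}$.
\item[(d)] The modules $S$ and $\fX$ have rank one, $z$ is not torsion, and
\[
\len_R(\fX_R)_\tors\ \ge\ 2\len_R(S_R/Rz).
\]
\end{enumerate}
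\end{thm}
\begin{proof}[References]
The classes are the Kolyvagin derivatives of the $\Lambda$-adic Heegner classes, all multiplied by one fixed power of $p$.

Part (a) expresses that the local conditions are self-dual and are defined in the same way at conjugate places. At $v\mid N$ it holds because $F_v$ is torsion. At $v\mid p$ see \cite[\S2.2]{How} in case (ord), and the proof of \cite[Thm.~A.5]{CW}, which rests on \cite[Prop.~4.11]{BDK}, in case (ss). For (b) see \cite[\S2.3]{How} and \cite[Thm.~4.1.1]{CGLS}, respectively \cite[Lem.~A.1--A.3]{CW}.

By its construction and the norm relations at $p$, a fixed $p$-power multiple of the $\Lambda$-adic class of conductor $n$ specializes at $X=0$ into $\Z_p[\Gal(K[n]/K)]y_n$. See \cite[\S1.1.3]{BCGS}, respectively \cite[Props.~4.1 and 4.4]{CW}; compare \cite[\S2.1]{LZh}. This gives (c), since $P_n$ is Galois invariant modulo $p^m$.

Part (d) is one inequality of the main conjecture over $\Lambda[1/p]$, localized at $(X)$. It follows from \cite[Thm.~1.2.2]{BCS}, respectively \cite[Thm.~C]{CW}.
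\end{proof}

By (a) and the perfectness of the pairing, there is a split exact sequence of free $R$-modules
\begin{equation}\label{eqn:lagrangian}
0\to F_R\to H_R\to\Hom_R(F_R,R)\to0 .
\end{equation}

\section{A proof of Kolyvagin's conjecture}\label{sec:kolyvagin}

\subsection{Selmer classes as linear forms}
Put $A_m=\Lambda/\fm^m$. For $n\in\cN_m$ and a finite $A_m$-module $B$, let $\Sel_n(B)$ be the group of classes in $\rH^1(K,T_B)$ which are unramified outside $Npn$, orthogonal to $F$, and transverse at the primes dividing $n$.

The functor $\Sel_n$ is left exact. Indeed, the classes unramified outside $Npn$ form a left exact functor because $\rH^0(K,T_B)=0$ for all $B$, and the other conditions are kernels of natural maps to $\Hom_\Lambda(F,B)$ and to copies of $B$. Every $B$ is the kernel of a map between finite sums of copies of $A_m^\vee$, so
\[
\Sel_n(B)=\Hom_\Lambda(Y_{n,m},B),\qquad\text{where }Y_{n,m}=\Sel_n(A_m^\vee)^\vee .
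\]
In particular $Y_{1,m}=\fX/\fm^m\fX$. We use three special cases.
\begin{itemize}
\item For $B=\mathbb F_p$: the number of generators of $Y_{n,m}$ is at most $2\nu(n)$ plus a constant.
\item For $B=A_m/X=\Z/p^m$: the module $Y_{n,m}/X$ is dual to a finite subgroup of $\rH^1(K,E[p^m])$. This subgroup is $\tau$-stable by Theorem \ref{thm:input}(a), so $\tau$ acts on $Y_{n,m}/X$.
\item For $B=A_m$: by Theorem \ref{thm:input}(a) and (b), $z_{n,m}$ defines a linear form $Y_{n,m}\to A_m$.
\end{itemize}

Now let $m$ tend to infinity along a fixed non-principal ultrafilter. As $\Lambda$ is compact, taking limits is a ring homomorphism $\Lambda^{\mathbb N}\to\Lambda\subset R$. For $\Lambda$-modules $B_m$ with a bounded number of generators, define
\[
\lim B_m=R\otimes_{\Lambda^{\mathbb N}}\prod_mB_m .
\]
Concretely, if $B_m=\Lambda^g/J_m$, then $\lim B_m$ is the quotient of $R^g$ by the span of the limits of all sequences $x_m\in J_m$. This operation is right exact and commutes with tensor products. For finitely generated $B$, it takes both the constant sequence $B$ and the sequence $B/\fm^mB$ to $B_R$. Every sequence $b_m\in B_m$ has a limit in $\lim B_m$, and every element is such a limit up to a unit of $R$.

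An \emph{index} is a sequence $\bn=(n_m)$ with $n_m\in\cN_m$ and $\nu(n_m)$ constant. It gives a finitely generated $R$-module and a linear form on it:
\[
Y_\bn=\lim Y_{n_m,m},\qquad z_\bn=\lim z_{n_m,m}:Y_\bn\to R .
\]
A bar will denote reduction modulo $X$. Thus $\ov Y_\bn$ is a $\Q_p$-vector space with an action of $\tau$.

\subsection{The quadratic relation}
Let $\bn$ be an index and let $\bl=(\ell_m)$, where $\ell_m\in\cP_m$ does not divide $n_m$. Omitting the condition at $\ell_m$ from $\Sel_{n_m}$ gives a functor represented, in the same way, by a module $Z_m$. The identity of $Z_m$ corresponds to a universal class $u_m\in\rH^1(K,T_{Z_m})$. Let $e_m^\pm\in Z_m$ be its unramified coordinates at $\ell_m$ and $f_m^\pm\in Z_m$ its transverse coordinates, taken in dual bases.

In the limit we get $e^\pm,f^\pm\in Z=\lim Z_m$, and
\[
Y_\bn=Z/(f^+,f^-),\qquad Y_{\bn\bl}=Z/(e^+,e^-).
\]
These identifications are $\tau$-equivariant modulo $X$, and $\ov e^{\pm},\ov f^{\pm}\in\ov Z^{\pm}$. Theorem \ref{thm:input}(b) gives an equality of ideals of $R$:
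\begin{equation}\label{eqn:ideals}
\bigl(z_\bn(e^+),z_\bn(e^-)\bigr)=\bigl(z_{\bn\bl}(f^+),z_{\bn\bl}(f^-)\bigr).
\end{equation}

\begin{lem}\label{lem:key}
\leavevmode
\begin{enumerate}
\item Given $y^\pm\in\ov Y_\bn^{\pm}$, one can choose $\bl$ so that, for both signs, the image of $e^\pm$ in $\ov Y_\bn$ lies in $\Q_p^\times y^\pm$.
\item For every $\bl$, we have $\sum_\pm(e^\pm\otimes f^\pm+f^\pm\otimes e^\pm)=0$ in $Z\otimes_RZ$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) After scaling, $y^\pm$ is a limit of elements of $(Y_{n_m,m}/X)^\pm$, that is, of linear forms on $\Sel_{n_m}(\Z/p^m)^\pm$. The image of $e_m^\pm$ is the linear form $\loc_{\ell_m}$. Apply Lemma \ref{lem:chebotarev} for each $m$.

(2) Up to a unit, the sum is the limit of $\langle u_m,u_m\rangle_{\ell_m}$. The unramified and transverse conditions are isotropic, so reciprocity gives
\[
\langle u_m,u_m\rangle_{\ell_m}=-\langle u_m,u_m\rangle\quad\text{in }Z_m\otimes_\Lambda Z_m .
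\]
We show that the right side tends to zero. The finitely generated module $H^2=\bigoplus_{v\mid Np}\rH^2(K_v,T_\Lambda)$ is finite modulo $X$, so it is killed by some $\theta\in\Lambda\cap R^\times$. By the universal coefficient sequence, the cokernel of $H\otimes_\Lambda Z_m\to H(Z_m)$ is $\mathrm{Tor}_1^\Lambda(H^2,Z_m)$, which is also killed by $\theta$. Hence the localization of $\theta u_m$ comes from an element $h_m\in H\otimes_\Lambda Z_m$. Its limit $h\in H_R\otimes_RZ$ is orthogonal to $F$, so it lies in $F_R\otimes_RZ$ by \eqref{eqn:lagrangian}. Therefore $\theta^2\lim\langle u_m,u_m\rangle=\langle h,h\rangle=0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:kolyvagin}}
If $z_\bn\ne0$, write $z_\bn=X^{a(\bn)}s_\bn$ with $s_\bn:Y_\bn\to R$ surjective. Call $\bn$ \emph{good} if $z_\bn\ne0$, the module $Y_\bn$ has rank one, and
\[
\len(Y_\bn)_\tors\ge2a(\bn).
\]
It suffices to find a good index with $a(\bn)=0$. Indeed, some $z_{n_m,m}$ is then non-zero modulo $X$, so $\kappa_{n_m,m}\ne0$ by Theorem \ref{thm:input}(c).

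\subsubsection*{Step 1. The constant index $\mathbf 1$ is good}
We have $Y_{\mathbf 1}=\fX_R$. Let $G$ be the module of all classes in $\rH^1(K,T_\Lambda)$ unramified outside $Np$. It has no $X$-torsion, and $G/XG$ embeds in $\rH^1(K,T)$. The module $S_R$ is the kernel of the map of free modules $G_R\to H_R/F_R$, so it is a direct summand of $G_R$. An element of $S$ generating $S_R$ therefore has non-zero image in $\rH^1(K,T)$, and the linear form $\fX_R\to R$ which it defines is surjective. So $z_{\mathbf 1}\neq0$ and $a(\mathbf 1)=\len(S_R/Rz)$, and Theorem \ref{thm:input}(d) says that $\mathbf 1$ is good.

\subsubsection*{Step 2. Adding a prime}
Let $\bn$ be good, and let $\bl$ be such that $s_\bn(e^+)$ or $s_\bn(e^-)$ is a unit. We claim that $\bn\bl$ is good and $a(\bn\bl)\le a(\bn)$.

Write $Y,s,a$ for the data attached to $\bn$, and $Y',s',a'$ for those attached to $\bn\bl$. The ideal \eqref{eqn:ideals} is $X^aR$. Hence $z_{\bn\bl}\ne0$ and
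\begin{equation}\label{eqn:b}
\bigl(s'(f^+),s'(f^-)\bigr)=X^bR,\qquad b=a-a'\ge0 .
\end{equation}
View $s$ and $s'$ as forms on $Z$. Applying $s\otimes1$ and $s'\otimes1$ to Lemma \ref{lem:key}(2) gives two relations in $Z$:
\begin{align}
s(e^+)f^++s(e^-)f^-&=0,\label{eqn:rel-f}\\
s'(f^+)e^++s'(f^-)e^-&=0.\label{eqn:rel-e}
\end{align}
Let $W\subseteq Y$ be generated by the $e^\pm$, and let $W'\subseteq Y'$ be generated by the $f^\pm$. We estimate the length of $Q=Y/W=Y'/W'$ in two ways.

By \eqref{eqn:b} and \eqref{eqn:rel-e}, $W$ is a quotient of $R\oplus R/X^b$. Since $s(W)=R$, its torsion has length at most $b$. Since $\ker s=Y_\tors$, we have $Q=Y_\tors/W_\tors$. So $Q$ has finite length, and
\[
\len Q\ge\len Y_\tors-b .
\]
By \eqref{eqn:rel-f}, $W'$ is cyclic. So $Y'$ has rank at most one, hence exactly one, and $\ker s'=Y'_\tors$. As $s'(W')=X^bR$, we get
\[
\len Q\le\len Y'_\tors+b .
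\]
Thus $\len Y'_\tors\ge2a-2b=2a'$, which proves the claim.

\subsubsection*{Step 3. The minimum of $a$ is zero}
Call a good index \emph{minimal} if $a(\bn)$ is as small as possible, and suppose that this minimum is positive. For minimal $\bn$, the module $Y=Y_\bn$ has rank one and non-zero torsion, so $\dim\ov Y\ge2$. For any $\bl$ as in Step 2, the index $\bn\bl$ is again minimal, and $b=0$. Reducing \eqref{eqn:b} and \eqref{eqn:rel-e} modulo $X$ and separating the eigenspaces, we find
\begin{equation}\label{eqn:signs}
\bigl(\ov s'(f^+),\ov s'(f^-)\bigr)\ne(0,0),\qquad
\ov s'(f^+)\,\ov e^{+}=\ov s'(f^-)\,\ov e^{-}=0\ \text{ in }\ov Y .
\end{equation}

If both eigenspaces of $\ov Y$ were non-zero, Lemma \ref{lem:key}(1) would let us take both $\ov e^{\pm}$ non-zero in $\ov Y$, with one of them outside $\ker\ov s$. This contradicts \eqref{eqn:signs}. So $\tau$ acts by a scalar on $\ov Y_\bn$ for every minimal $\bn$.

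Fix a minimal $\bn$, let $\eta$ be this scalar, and choose $\bl$ with $\ov s(e^\eta)\ne0$. By \eqref{eqn:signs}, $\ov s'(f^\eta)=0$ and hence $\ov s'(f^{-\eta})\ne0$. So the $(-\eta)$-eigenspace of $\ov Y'$ is non-zero. Its $\eta$-eigenspace is non-zero too, because it surjects onto $\ov Q=\ov Y/\Q_p\ov e^{\eta}\ne0$. This is impossible, since $\bn\bl$ is minimal. Theorem \ref{thm:kolyvagin} follows. \qed

\section{Tate--Shafarevich groups via Heegner points}\label{sec:sha}
Write $\Sel^\pm=\Sel(K,E[p^\infty])^\pm$ and let $r^\pm$ be its corank. Then $\Sel^+=\Sel(\Q,E[p^\infty])$, and we assume $r^+=r\ge2$. The theorem of Gross--Zagier and Kolyvagin \cite{GZ,Kol90}, applied to $E^K$, gives $r^-\le1$.

Let $n\in\cN_m$ with $\nu(n)=\rho$. For each prime $q\mid n$ we have $\kappa_{n/q,m}=0$. By Proposition \ref{prop:classes}, $\kappa_{n,m}$ is therefore a Selmer class which is trivial at the primes dividing $n$. By the definition of $\partial$, it is zero if $m\le\partial$ and is killed by $p^{m-\partial}$ otherwise. We use these facts without further comment.

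\subsection{Exchanging Kolyvagin primes}
\begin{lem}\label{lem:exchange}
Let $n\in\cN_m$, let $q$ be a prime factor of $n$, and let $M\ge m$. Let $C\subseteq\rH^1(K,E[p^m])^\eta$ be a finite subgroup containing $\kappa_{n,m}$, and let $\phi:C\to\Z/p^m$ satisfy $\phi(\kappa_{n,m})\ne0$. Then for infinitely many $\ell\in\cP_M$,
\[
\loc_\ell|_C=\phi\qquad\text{and}\qquad\loc_q\kappa_{n\ell/q,m}\ne0 .
\]
\end{lem}
\begin{proof}
For $0\le j\le m$, let $U_j\subseteq\rH^1(K,E[p^j])^{-\eta}$ consist of the classes which lie in the Kummer image away from $n$ and are transverse at the primes dividing $n/q$. Then $U_j=U_m[p^j]$. These local conditions are self-dual. By Poitou--Tate duality, $\loc_qU_j$ is its own annihilator in $\rH^1(K_q,E[p^j])^{-\eta}$, so it has order $p^j$. Hence $U_m\ne U_{m-1}$, and $U_m$ contains a class $y$ of order $p^m$.

By Lemma \ref{lem:chebotarev}, choose $\ell\nmid n$ such that $\loc_\ell|_C=\phi$ and $\loc_\ell y$ generates $H_\ur^{-\eta}$. By Proposition \ref{prop:classes}, $\loc_\ell\kappa_{n\ell,m}$ is a non-zero element of $H_\tr^{-\eta}$. So $y$ and $\kappa_{n\ell,m}$ pair non-trivially at $\ell$. They pair trivially away from $q\ell$. Reciprocity gives $\loc_q\kappa_{n\ell,m}\ne0$, and Proposition \ref{prop:classes}(3) completes the proof.
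\end{proof}

\begin{prop}\label{prop:basis}
We have $\rho=r-1$, the classes $\kappa_{n,m}$ with $\nu(n)=\rho$ lie in $\Sel^+$, and basic families of every level exist.
\end{prop}
\begin{proof}
Put $\eta=\varepsilon(-1)^\rho$. We first bound the coranks from above. If $\kappa_{n,m}$ is non-zero and has sign $\xi$, then $r^{-\xi}\le\nu(n)$. Otherwise $\Sel^{-\xi}$ would contain $(\Z/p^m)^{\nu(n)+1}$, and hence a class $y$ of order $p^m$ trivial at the primes dividing $n$. Choose $\ell\in\cP_m$ prime to $n$ with $\loc_\ell$ injective on $\langle y\rangle$ and on $\langle\kappa_{n,m}\rangle$. Then $y$ and $\kappa_{n\ell,m}$ pair non-trivially at $\ell$ and nowhere else, contrary to reciprocity. Apply this bound to a non-zero $\kappa_{n,m}$ with $\nu(n)=\rho$, and then to $\kappa_{n\ell,m}$ for a prime $\ell$ with $\loc_\ell\kappa_{n,m}\ne0$. We get
\[
r^{-\eta}\le\rho,\qquad r^\eta\le\rho+1 .
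\]

Next fix $k\ge1$ and put $M=k+\partial$. Start from an $n$ with $\nu(n)=\rho$ and $\kappa_{n,\partial+1}\ne0$. Using Lemma \ref{lem:exchange} with $m=\partial+1$, replace its primes one at a time. This gives $n_0=q_1\cdots q_\rho\in\cN_M$ with $\kappa_{n_0,\partial+1}\ne0$. Now replace $q_1,\dots,q_\rho$ in turn by new primes of $\cP_M$, obtaining $n_1,\dots,n_\rho$. The class $\kappa_{n_i,\partial+1}$ is killed by $p$, is trivial at $q_j$ for $j>i$, and is non-trivial at $q_i$ if $i\ge1$. So these $\rho+1$ classes are linearly independent over $\mathbb F_p$.

Since $\kappa_{n_i,\partial+1}=p^{k-1}\kappa_{n_i,M}$, the classes $\kappa_{n_i,M}$ generate a subgroup $(\Z/p^k)^{\rho+1}$ of $\Sel^\eta$. As $k$ is arbitrary, $r^\eta=\rho+1>r^{-\eta}$. Hence $\eta=+$ and $\rho=r-1$, and $n_0,\dots,n_\rho$ is a basic family of level $k$.
\end{proof}

\subsection{The location of the first non-zero classes}\label{subsec:location}
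Let $\cD\simeq(\Q_p/\Z_p)^r$ be the maximal divisible subgroup of $\Sel^+$.

\begin{prop}\label{prop:location}
If $n\in\cN_m$ and $\nu(n)=r-1$, then $\kappa_{n,m}=p^\partial x$ for a class $x\in\cD[p^m]$ which is trivial at the primes dividing $n$.
\end{prop}
\begin{proof}
Put $C=\Sel^+[p^m]$ and $L=\cD[p^m]\simeq(\Z/p^m)^r$. For $q\in\cP_m$, regard $\loc_q$ as a linear form $C\to\Z/p^m$. Fix a basis of $L$. For $n=q_1\cdots q_{r-1}$, let $\omega_n\in L$ be the vector of cofactors, defined by
\[
\phi(\omega_n)=\det(\phi,\loc_{q_1},\dots,\loc_{q_{r-1}})\qquad\text{for all }\phi\in L^\vee=\Hom(L,\Z/p^m).
\]
Lifting the matrix of the $\loc_{q_i}$ to $\Z_p$ shows that $\omega_n$ is a multiple of an element of $L$ of order $p^m$ killed by all the $\loc_{q_i}$. Given the bound on the order of $\kappa_{n,m}$, it suffices to prove that $\kappa_{n,m}\in\langle\omega_n\rangle$. Call $n$ \emph{bad} if this fails, and choose $M\geq m$ with $p^{M-m}\Sel^+\subseteq\cD$.

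Suppose that $n$ is bad and $q\mid n$. There is a form $\phi$ on $C$ with $\phi(\omega_n)=0$ and $\phi(\kappa_{n,m})\ne0$. For any such $\phi$, Lemma \ref{lem:exchange} gives $n'=n\ell/q$ with $\ell\in\cP_M$, $\loc_\ell|_C=\phi$ and $\loc_q\kappa_{n',m}\ne0$. But $\loc_q\omega_{n'}=\pm\phi(\omega_n)=0$. So $n'$ is bad too.

In this way we replace all $r-1$ primes of $n$ by primes of $\cP_M$. We can also keep the new forms independent in $L^\vee/p$. Indeed, the group of forms on $C$ killing $\omega_n$ has an image of dimension at least $r-1$ in $L^\vee/p$, while at most $r-2$ new forms have been chosen before any given step. So the forms dependent on the earlier ones make up a proper subgroup of this group. The same is true of the forms killing $\kappa_{n,m}$, and no group is the union of two proper subgroups.

We arrive at a bad $n\in\cN_M$ whose forms $\loc_q$, $q\mid n$, are independent in $L^\vee/p$. Their common kernel in $L$ is then $\langle\omega_n\rangle$. But $\kappa_{n,m}=p^{M-m}\kappa_{n,M}$ lies in $L$ and is killed by these forms. This is a contradiction.
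\end{proof}

\begin{rem}\label{rem:partial}
In \cite{Kim26}, $\partial$ is the largest $j$ such that every $\kappa_{n,m}$ with $\nu(n)=\rho$, and $m$ maximal for $n$, is divisible by $p^j$ in the $n$-transverse Selmer group of $E[p^m]$. By Proposition \ref{prop:location}, our $\partial$ has this divisibility property. No larger integer has it, since one of these classes is non-zero of order $p^{m-\partial}$. So the two definitions agree.
\end{rem}

\subsection{Proof of Theorem \ref{thm:finiteness}}
Proposition \ref{prop:basis} gives the first two assertions, and with them (2) $\Rightarrow$ (3). Put $m=k+\partial$ and let $\delta:E(\Q)/p^m\hookrightarrow\rH^1(K,E[p^m])$ be the Kummer map. Restriction to $K[n]$ is injective, so \eqref{eqn:location} is equivalent to
\[
\kappa_{n,m}\in p^\partial\,\delta\bigl(E(\Q)/p^m\bigr).
\]

\subsubsection*{$(1)\Rightarrow(2)$}
If $\Sha(E/\Q)[p^\infty]$ is finite, then $\cD=E(\Q)\otimes\Q_p/\Z_p$, so $\cD[p^m]=\delta(E(\Q)/p^m)$. Apply Proposition \ref{prop:location}.

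\subsubsection*{$(3)\Rightarrow(1)$}
By (3), $E(\Q)/p^m$ contains $(\Z/p^k)^r$. Since $E(\Q)[p]=0$, the rank of $E(\Q)$ is at least $r$. Hence $\Sha(E/\Q)[p^\infty]$ has corank zero and is finite. \qed

\end{document}
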